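# Which rational double points attain Salmon's bound?

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Salmon's class formula, a normal surface of degree $d$ in $\mathbb P^3$ has at most $d^3/e(\Gamma)$ singular points of type $\Gamma$, where $e(\Gamma)$ is the multiplicity of the Jacobian ideal. Over $\mathbb C$, Miyaoka's inequality gives a much better bound for rational double points. We prove a replacement for Miyaoka's inequality in positive characteristic, with no lifting hypothesis. In every odd characteristic $p$, we then determine all rational double points for which Salmon's bound is asymptotically sharp. They are the $A_{n-1}$ with $n=p^i$ or $n=2p^i$, and the non-taut points of Artin coindex $0$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Stadlmayr [St] has determined which configurations of rational double points (RDPs), including their Artin coindices, occur on del Pezzo surfaces over $k$. For surfaces of large degree in $\mathbb P^3$, the classical form of this problem is the following.

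**Question 1.1.** How many rational double points of a given type can lie on a surface of degree $d$?

For an RDP $\Gamma$, let $N_\Gamma(d)$ be the maximal number of points of type $\Gamma$ on a normal surface of degree $d$ in $\mathbb P^3$. The other singularities of the surface are arbitrary. Put
$$\delta_p(\Gamma)=\limsup_{d\to\infty}N_\Gamma(d)/d^3 .$$
We recall the relevant earlier work.

- Let $e(\Gamma)$ be the Hilbert–Samuel multiplicity of the Jacobian ideal of $\Gamma$. Intersecting a surface with two general polars, as in Salmon's class formula [Sa], gives $e(\Gamma)N_\Gamma(d)\le d(d-1)^2$. Hence $\delta_p(\Gamma)\le 1/e(\Gamma)$. If equality holds, we say that $\Gamma$ *attains Salmon's bound*.
- For a complex surface of degree $d\ge4$ with only RDPs, Miyaoka [Mi] proved
$$\sum_s\Big(\mu_s+1-\frac1{|G_s|}\Big)\le\frac23\,d(d-1)^2 .$$
Here $\mu_s$ is the rank of the Dynkin diagram and $G_s\subset \mathrm{SL}_2(\mathbb C)$ is the associated finite group. This lowers Salmon's constant from $1/2$ to $4/9$ for nodes, and from $1/3$ to $1/4$ for cusps. For constructions, see Chmutov [Ch], Labs [Lab] and García Escudero [Es].
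- In positive characteristic, the Bogomolov–Miyaoka–Yau inequality fails (see [Li, §8.4]). Langer [La2] recovers it under a lifting hypothesis modulo $p^2$. The unconditional inequalities of [GSZ] involve only $K^2$ and $\chi$, which do not detect RDPs. Singular points of quartics in characteristic $2$ are studied in [Ca].

We know of no earlier improvement of Salmon's constant in positive characteristic. Our main result says exactly when an improvement is possible.

**Theorem 1.2.** *Let $\Gamma$ be a rational double point, assumed to be of type $A$ if $p=2$. Then $\Gamma$ attains Salmon's bound if and only if one of the following holds:*

1. *$\Gamma=A_{n-1}$, where $n=p^i$ or $n=2p^i$ for some $i\geq 0$.*
2. *$\Gamma$ is non-taut of Artin coindex $0$. That is, $p=3$ and $\Gamma\in\{E_6^0,E_7^0,E_8^0\}$, or $p=5$ and $\Gamma=E_8^0$.*

Most of the work lies in the "only if" part, which rests on an analogue of Miyaoka's inequality. Call an RDP *tame* if $p\nmid |G|$, and *wild* otherwise. For a tame RDP, let $h=\mu+1-1/|G|$, and let $a$ be as in Table 1.

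**Theorem 1.3.** *Let $p$ be any prime and let $S\subset\mathbb P^3$ be a normal surface of degree $d\ge2$. Summing over the tame RDPs of $S$, put*
$$W=\frac{\sum h_s}{d(d-1)^2},\qquad A=\frac{\sum a_s}{d(d-1)^2}.$$
*Then*
$$W\le\frac34+\max\Big\{0,\ \frac12-\sqrt A\Big\}^2. \tag{1.1}$$

| $\Gamma$ | order of $G$ | $(o_1,o_2,o_3)$ | $a$ |
|---|---|---|---|
| $A_{n-1}$ | $n$ | $(1,n-1,n-1)$ | $(n-1)/n$ |
| $D_n$ | $4n-8$ | $(3,2n-5,2n-3)$ | $3(2n-5)/(4n-8)$ |
| $E_6$ | $24$ | $(5,7,11)$ | $35/24$ |
| $E_7$ | $48$ | $(7,11,17)$ | $77/48$ |
| $E_8$ | $120$ | $(11,19,29)$ | $209/120$ |

*Table 1. Tame RDPs. The basic invariants of $G$ have degrees $o_i+1$.*

The inequality does not depend on $p$. For odd $p$, the nodal surfaces of Section 5 show that the constant $3/4$ cannot be lowered.

**Corollary 1.4.** *If $p\nmid n$, then*
$$\delta_p(A_{n-1})\le\frac{2n+1-\sqrt{4n+1}}{2n(n-1)}.$$
*For $p\ge5$, we have $\ \frac14\le\delta_p(A_2)\le\frac{7-\sqrt{13}}{12}<0.283$.*

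**Remark 1.5.** The density depends on the Artin coindex: for instance, $\delta_5(E_8^1)<\delta_5(E_8^0)=1/10$. Wildness alone does not decide the matter either. In characteristic $3$, the points $A_2$, $A_5$ and $A_8$ attain Salmon's bound, while $A_{11}$ does not.

**Remark 1.6.** We do not determine $\delta_p(\Gamma)$ when it is smaller than $1/e(\Gamma)$, and we do not treat types $D$ and $E$ in characteristic $2$.

In Section 2, we compute two local invariants of Jacobian ideals. In Section 3, we bound their sums using syzygy sheaves and prove Theorem 1.3. Section 4 contains the "only if" part of Theorem 1.2, and Section 5 gives equations for the "if" part.

**Notation.** The letters $q$ and $r$ denote powers of $p$. We write $I^{[q]}$ for the Frobenius power of an ideal, and $\ell$ for length. The Jacobian ideal of $\mathcal O=k[[x,y,z]]/(f)$ is $J=(f_x,f_y,f_z)\mathcal O$, and $\tau=\ell(\mathcal O/J)$. We use Artin's classification of RDPs [Ar]. The equations and Tjurina numbers $\tau$ of the non-taut ones are listed in [St, Table 2].

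## 2. Jacobian ideals of rational double points

Let $(\mathcal O,\mathfrak m)$ be the complete local ring of a point on a normal surface, and let $I=(g_1,g_2,g_3)$ be $\mathfrak m$-primary. Our first invariant is the Hilbert–Kunz multiplicity [Mo]
$$h(I)=\lim_{q\to\infty}\ell(\mathcal O/I^{[q]})/q^2 .$$
The second measures the indeterminacy of syzygies.

**Definition 2.1.** A *syzygy map of level $q$* is a rational map $\varphi=(s_1:s_2:s_3)$ from $\operatorname{Spec}\mathcal O$ to $\mathbb P^2$ such that $\sum s_ig_i^q=0$. Choose a resolution $Y$ on which $\varphi$ is a morphism. Let $B$ be the exceptional $\mathbb Q$-divisor such that $\varphi^*\mathcal O(1)+B$ has degree zero on every exceptional curve. We put $b(\varphi)=-B^2\geq 0$.

The number $b(\varphi)$ does not depend on $Y$. Two generating triples of $I$ differ by a matrix in $\mathrm{GL}_3(\mathcal O)$, and such a change does not affect $b$ either. By the projection formula, $b$ is multiplied by $n$ under a finite cover of degree $n$. If $\mathcal O$ is regular and the $s_i$ are coprime, then $b(\varphi)$ is the multiplicity of the ideal $(s_1,s_2,s_3)$.

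### 2.1. Ideals with a regular chart

**Lemma 2.2.** *Let $\mathcal O\subset R=k[[u,v]]$ be finite of degree $n$. Let $M$ be a $3\times2$ matrix over $R$, of rank $2$ away from the origin, with $(g_1,g_2,g_3)M=0$. Suppose that its rows are homogeneous of degrees $1\le o_1\le o_2\le o_3$. Then*
$$h(I)=\frac{o_1o_2+o_1o_3+o_2o_3}{n},\qquad b(\varphi)\ge\frac{o_1o_2}{n}\,q^2$$
*for every syzygy map $\varphi$ of level $q$.*

*Proof.* Away from the origin, both $(g_1,g_2,g_3)$ and the vector of signed minors of $M$ generate the left kernel of $M$. So they differ by a unit, and we have the Hilbert–Burch resolution
$$0\to R^2\xrightarrow{M}R^3\to IR\to0 .$$
With $o=\sum o_i$, the generators have degrees $o-o_i$, and both syzygies have degree $o$. Thus
$$\ell(R/IR)=o^2-\tfrac12\sum(o-o_i)^2=o_1o_2+o_1o_3+o_2o_3 .$$
Since $R$ is regular and has rank $n$ over $\mathcal O$, this length equals $n\,h(I)$.

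Over $R$, write $\varphi=(s_1:s_2:s_3)$ with coprime $s_i$. Frobenius is flat on $R$, so $(s_i)$ is a combination of the columns of the entrywise $q$-th power of $M$. Hence $s_i$ has order at least $qo_i$. A general pencil of linear combinations of the $s_i$ has a basis in which one member involves only $s_2$ and $s_3$. The multiplicity of $(s_1,s_2,s_3)$ is therefore at least $q^2o_1o_2$. ∎

**Example 2.3.** A tame RDP is $k[[u,v]]^G$, with three basic invariants of the same degrees as over $\mathbb C$. The quotient map is étale away from the origin. So Lemma 2.2 applies to $J$, with $M$ the Jacobian matrix of the invariants. Inserting the values from Table 1 gives
$$h(J)=\mu+1-1/|G|,\qquad b(\varphi)\ge aq^2 .$$

**Example 2.4.** Let $\mathcal O$ be given by $xy=z^n$, with $n=rn'$ and $n'\ge2$, and let $I=(z^{n-r},x,y)$. Put $x=u^n$, $y=v^n$, $z=uv$. The matrix with rows
$$(u^r,v^r),\qquad(-v^{n-r},0),\qquad(0,-u^{n-r})$$
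satisfies the hypotheses of Lemma 2.2. We obtain
$$h(I)=n\Big(1-\frac1{n'^2}\Big),\qquad b(\varphi)\ge n\,\frac{n'-1}{n'^2}\,q^2 .$$

### 2.2. Estimates without a chart

**Lemma 2.5.** *Let $\tilde I\subset P=k[[x,y,z]]$ be a proper ideal of finite colength $l$ containing $f$, and let $I$ be its image in $\mathcal O=P/(f)$.*

1. *We have $h(I)\ge l$.*
2. *If $\tilde I$ has three generators and $f\in(x,y,z)\tilde I$, then $h(I)\ge l+\frac12$.*

*Proof.* The space $P/\tilde I^{[q]}$ has dimension $q^3l$ and is killed by $f^q$. So the cokernel of $f$ on it has dimension at least $q^2l$. This proves (1).

For (2), write $\tilde I=(c_1,c_2,c_3)$ and $f=\sum\alpha_ic_i$ with $\alpha_i(0)=0$. Put
$$(c_1',c_2',c_3')=(c_1+tx,\ c_2+ty,\ c_3+tz),\qquad f'=\sum\alpha_ic_i' .$$
The ring $P[[t]]/(c_1',c_2',c_3')^{[q]}$ is free of rank $q^3l$ over $k[[t]]$. By semicontinuity, it suffices to bound the cokernel of $f'$ on the generic fibre from below.

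The local factor of this fibre at the origin is $C=k((t))[x,y,z]/(x^q,y^q,z^q)$, and $f'$ has order at least $2$ there. Hence, for every $j$,
$$\dim C/f'C\ge\dim C_{<j+2}-\dim C_{<j}.$$
For $j=\lfloor3q/2\rfloor$, the right side is $\frac32q^2+O(q)$. The remaining factors have total dimension $q^3(l-1)$ and are killed by $f'^q$. They contribute at least $q^2(l-1)$. ∎

**Lemma 2.6.** *Let $\mathcal O$ be an RDP whose Jacobian ideal cannot be generated by two elements. Let $a$ be the minimal norm of a non-zero vector in the dual of its root lattice. Then $b(\varphi)\ge a$ for every syzygy map $\varphi$ of $J$ of level $1$.*

*Proof.* Let $D\subset Y$ be the preimage of a general line. Let $D_0$ and $B_0$ be the push-forwards of $D$ and $B$ to the minimal resolution. Then $b(\varphi)\ge-B_0^2$. Also $B_0\cdot E=-D_0\cdot E\in\mathbb Z$ for every exceptional curve $E$, so $B_0$ lies in the dual lattice.

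Suppose that $B_0=0$. Since $D_0$ has no exceptional component, it misses the exceptional locus, and so $D$ is empty. Thus $\varphi$ is given by $s_1,s_2,s_3\in H^0(\mathcal O_Y)=\mathcal O$ without common zeros. One $s_i$ is then a unit, so $J$ has two generators, a contradiction. ∎

We also need an upper bound $\bar e$ for $e(\Gamma)$. For $A_{n-1}$, given by $xy=z^n$, the ideal $(x,y)$ is a reduction of $J$, so $e=n$. For odd $p$ and $f=z^2+g(x,y)$, any $\eta\in(g_x,g_y)$ gives
$$e(\Gamma)\le\ell\big(k[[x,y]]/(g,\eta)\big).$$
For $D_n$, with $g=y(x^2+y^{n-2})$, a general $\eta=g_y+cg_x$ gives $\bar e=n+2$. For tame $E_n$, the choice $\eta=g_x$ also gives $\bar e=n+2$.

**Lemma 2.7.** *For odd $p$, the wild RDPs of types $D$ and $E$ not listed in Theorem 1.2 are those of Table 2. They satisfy $e(\Gamma)\le\bar e$ and $h(J)\ge h$, and Lemma 2.6 applies to them with the stated $a$.*

| $\Gamma$ | $p$ | $g$ | $\eta$ | $\bar e$ | $h$ | $a$ |
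|---|---|---|---|---|---|---|
| $D_n$, $n\geq5$ | divides $n-2$ | $x^2y+y^{n-1}$ | $g_y+cg_x$ | $n+2$ | $n+\frac12$ | $1$ |
| $E_6^1$ | $3$ | $x^3+y^4+x^2y^2$ | $g_y$ | $9$ | $7$ | $4/3$ |
| $E_7^1$ | $3$ | $x^3+xy^3+x^2y^2$ | $g_x$ | $9$ | $7$ | $3/2$ |
| $E_8^1$ | $3$ | $x^3+y^5+x^2y^3$ | $g_y$ | $12$ | $10$ | $2$ |
| $E_8^2$ | $3$ | $x^3+y^5+x^2y^2$ | $g_x$ | $11$ | $17/2$ | $2$ |
| $E_8^1$ | $5$ | $x^3+y^5+xy^4$ | $g_x$ | $10$ | $8$ | $2$ |

*Table 2. The remaining wild RDPs of types $D$ and $E$.*

*Proof.* The list comes from Artin's classification, and $\bar e$ is the intersection multiplicity of $g$ and $\eta$. In every row, $g\in(x,y)(g_x,g_y)$. So the minimal generators $z,g_x,g_y$ of the Jacobian ideal in $P$ remain minimal in $\mathcal O$, and Lemma 2.6 applies.

For the four rows of coindex $1$, we have $h=\tau$, and we use Lemma 2.5(1). For $D_n$, apply Lemma 2.5(2) to $\tilde I=(z,xy,x^2+y^{n-2})$, which has colength $n$.

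For $E_8^2$, we have $J=(z,\ y\cdot xy,\ y(x^2+y^3))$. Since $z,y$ is a regular sequence in $\mathcal O$ of colength $3$,
$$h(J)=3+h\big((z,xy,x^2+y^3)\big).$$
The last ideal has colength $5$, and $f=z\cdot z+(x+y^2)(x^2+y^3)-y^2\cdot xy$. Lemma 2.5(2) gives $h(J)\ge17/2$. ∎

## 3. From singular points to syzygy sheaves

Let $S=V(F)\subset\mathbb P^3$ be normal of degree $d$. Degrees of sheaves are computed on a general hyperplane section $C$.

### 3.1. Three forms on a surface

Let $g_1,g_2,g_3$ be forms of degree $m$ with finitely many common zeros on $S$, and let $\mathcal I\subset\mathcal O_S$ be the ideal sheaf they define. Define $\mathcal E_q$ by
$$0\to\mathcal E_q\to\mathcal O_S^3\xrightarrow{(g_1^q,g_2^q,g_3^q)}\mathcal I^{[q]}(qm)\to0. \tag{3.1}$$
This sheaf is reflexive of rank $2$, with determinant $\mathcal O_S(-qm)$. Let $\lambda\in[0,\frac12]$ be the largest number such that
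$$\deg L\le-\lambda qmd$$
for all $q$ and all subsheaves $L\subset\mathcal E_q$ of rank one. A saturated such $L\subset\mathcal O_S^3$ defines a rational map $\varphi_L\colon S\dashrightarrow\mathbb P^2$. At each point of $V(\mathcal I)$, it is a syzygy map of level $q$.

Part (1) below is a form of Bogomolov's inequality; compare [SB] and [La3]. Its Riemann–Roch proof follows the method of Brenner [Br] and Trivedi [Tr] for graded rings.

**Proposition 3.1.**

1. *We have $\sum_s h(\mathcal I_s)\le\big(\frac34+(\frac12-\lambda)^2\big)m^2d$.*
2. *Every saturated $L\subset\mathcal E_q$ of rank one satisfies $\sum_sb_s(\varphi_L)\le(\deg L)^2/d$.*

*Proof.* (1) We fix $S$ and the $g_i$, and let $q\to\infty$. First, we claim that for $t=qm/2+O(1)$,
$$h^0(\mathcal E_q(t))\le\tfrac12(\tfrac12-\lambda)^2q^2m^2d+O(q). \tag{3.2}$$
Changing $t$ by one changes the left side by at most $h^0(\mathcal E_q(t)|_C)=O(q)$. So we may assume $t<qm/2$. The wedge product of any two sections then vanishes, and all sections lie in $L(t)$ for a single saturated $L$ of rank one. Restricting repeatedly to $C$ gives
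$$h^0(L(t))\le\sum_{j\ge0}\max\{0,\ \deg L(t)-jd+1\}.$$
As $\deg L(t)\le(\frac12-\lambda)qmd$, this proves (3.2).

Now take $t=\lfloor qm/2\rfloor$. By (3.1),
$$\chi(\mathcal E_q(t))=\ell(\mathcal O_S/\mathcal I^{[q]})-\tfrac34q^2m^2d+O(q).$$
Since $\mathcal E_q^\vee=\mathcal E_q(qm)$, Serre duality gives $h^2(\mathcal E_q(t))=h^0(\mathcal E_q(qm-t+d-4))$. Apply (3.2) to both terms on the right of $\chi\le h^0+h^2$, and divide by $q^2$.

(2) Let $\pi\colon Y\to S$ be a resolution on which $\varphi_L$ is a morphism, and put $N=\varphi_L^*\mathcal O(1)$. The Weil divisor class $\pi_*N$ has degree $-\deg L$. Using Mumford's intersection product and the Hodge index theorem, we get
$$0\le N^2\le(\pi_*N)^2-\sum_sb_s(\varphi_L)\le\frac{(\deg L)^2}{d}-\sum_sb_s(\varphi_L).\qquad∎$$

**Corollary 3.2.** *Let $\Sigma\subset V(\mathcal I)$. Suppose that for each $s\in\Sigma$ and each $q$, all syzygy maps of $\mathcal I_s$ of level $q$ satisfy $b\ge a_sq^2$. Then (1.1) holds for*
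$$W=\frac{\sum_{s\in\Sigma}h(\mathcal I_s)}{m^2d},\qquad A=\frac{\sum_{s\in\Sigma}a_s}{m^2d}.$$

*Proof.* By Proposition 3.1(2), we have $\lambda\ge\min\{\frac12,\sqrt A\}$. Insert this into part (1). ∎

### 3.2. The partial derivatives

Choose general coordinates $X_0,\dots,X_3$ and put $F_i=\partial F/\partial X_i$. The curve $S\cap\{X_0=0\}$ is smooth, so $F_1,F_2,F_3$ have no common zero on it. On $\{X_0\ne0\}$, they generate the Jacobian ideal of $S$. We take $g_i=F_i$ and $m=d-1$.

*Proof of Theorem 1.3.* Combine Corollary 3.2 with Example 2.3. ∎

For wild points, Lemma 2.6 only controls level $1$. We control the higher levels by the standard argument with the canonical connection (compare [La1, §2]).

**Proposition 3.3.** *Let $\Sigma$ be a set of RDPs of $S$ whose Jacobian ideals need three generators. Define $W$ and $A$ as in Corollary 3.2, with the numbers $a_s$ of Lemma 2.6. Then*
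$$W\le\frac34+\max\Big\{\frac1{4p},\ \frac12-\sqrt A\Big\}^2 .$$

*Proof.* By Proposition 3.1(1), it suffices to bound $\frac12-\lambda$. If all $\mathcal E_q$ are semistable, then $\lambda=\frac12$. Otherwise, let $q$ be minimal such that $\mathcal E_q$ is unstable, and let $L$ be its maximal destabilizing subsheaf.

On the smooth locus $U$ of $S$, each $\mathcal E_{qr}$ is a Frobenius pull-back of $\mathcal E_q$. A rank one subsheaf of it either lies in the pull-back of $L$, or maps non-trivially to the pull-back of $\mathcal E_q/L$. Hence $\deg L=-\lambda qmd$.

If $q=1$, then Proposition 3.1(2) and Lemma 2.6 give $\lambda\ge\sqrt A$.

If $q>1$, then $L$ does not descend to the semistable sheaf $\mathcal E_{q/p}$. By Cartier descent, the canonical connection induces a non-zero $\mathcal O_U$-linear map
$$L\to(\mathcal E_q/L)\otimes\Omega_U .$$
Thus $\Omega_U$ has a rank one subsheaf of degree $(1-2\lambda)qmd$.

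On the other hand, $(s_i)\mapsto\sum s_iX_0\,\partial/\partial X_i$ embeds $\mathcal E_1|_U$ into $T_U$. So $\Omega_U$ embeds into $\mathcal E_1^\vee$, which is semistable of slope $md/2$. It follows that $(1-2\lambda)q\le\frac12$, and hence $\frac12-\lambda\le\frac1{4p}$. ∎

## 4. Rational double points that do not attain Salmon's bound

### 4.1. Tame points

If $\delta_p(\Gamma)\ge1/\bar e$ and $4a\le\bar e$, then passing to the limit in (1.1) gives
$$h/\bar e\le1-\sqrt{a/\bar e}+a/\bar e .$$
To show that $\Gamma$ does not attain Salmon's bound, it therefore suffices to check
$$\bar e-h<\sqrt{a\bar e}-a. \tag{4.1}$$

For $A_{n-1}$, this reads $1<\sqrt{n-1}$, which holds for $n\ge3$. For types $D$ and $E$, we may replace $a$ by the smaller number $1$. Then
$$\bar e-h=1+1/|G|\le9/8<\sqrt6-1\le\sqrt{\bar e}-1 .$$
So no tame RDP other than $A_1$ attains Salmon's bound.

For the upper bound in Corollary 1.4, put $\alpha^2=\frac{n-1}{n}\delta_p(A_{n-1})$ with $\alpha\ge0$. In the limit, $A=\alpha^2$ and $W=(n+1)\alpha^2$. Then (1.1) forces $\alpha\le\frac12$ and $n\alpha^2+\alpha\le1$. Solving for $\alpha$ gives the stated bound.

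### 4.2. Wild points of types $D$ and $E$

Every row of Table 2 satisfies $4a\le\bar e$ and (4.1). In the order of the table, the inequalities (4.1) are
$$\tfrac32<\sqrt{n+2}-1,\qquad 2<\sqrt{12}-\tfrac43,\qquad 2<\sqrt{27/2}-\tfrac32,$$
$$2<\sqrt{24}-2,\qquad\tfrac52<\sqrt{22}-2,\qquad2<\sqrt{20}-2 .$$
Moreover, in every row,
$$\frac h{\bar e}\ge\frac{17}{22}>\frac34+\frac1{144}\ge\frac34+\frac1{16p^2}.$$
By Proposition 3.3, none of these points attains Salmon's bound.

### 4.3. Wild points of type $A$

If $p\mid n$, the Jacobian ideal of $xy=z^n$ is $(x,y)$. So $h(J)=e=n$, and the partial derivatives alone give no improvement. We will construct a third form of degree $d+o(d)$, as the obstruction to integrating a vector field on the surface.

Write $n=rn'$, where $r\ge p$ and $p\nmid n'$. The following lemma computes the obstruction locally.

**Lemma 4.1.** *Let $P=k[[x,y,z]]$, let $f=xy-z^n$, and let $\mathcal O=P/(f)$. Let $\psi\colon P\to\mathcal O[[t]]$ be a local $k$-algebra homomorphism lifting the projection to $\mathcal O$. Suppose that*

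- *the derivation given by the coefficient of $t$ takes a unit value, and*
- *$\psi(f)=\omega t^j+O(t^{j+1})$, where $\omega\in\mathcal O$ and $2\le j\le r$.*

*If $j<r$, then $\omega\in(x,y)$. If $j=r$, then $(x,y,\omega)=(x,y,z^{n-r})$.*

*Proof.* Write $\psi(x)=\sum x_it^i$, and similarly for $y$ and $z$. Then
$$\psi(z)^n=z^n+n'z^{n-r}z_1^rt^r+O(t^{r+1}).$$

We claim that $x_i\in x\mathcal O$ and $y_i\in y\mathcal O$ for $i<j$. This is clear for $i=0$. If it holds below $i$, the vanishing of the coefficient of $t^i$ in $\psi(f)$ gives $xy_i+yx_i\in xy\mathcal O$. Since $x,y$ is a regular sequence in $\mathcal O$, the claim follows.

Consequently, the coefficient of $t^j$ in $\psi(x)\psi(y)$ lies in $(x,y)$. Also $x_1,y_1\in\mathfrak m$, so $z_1$ is a unit by the first hypothesis. Both assertions now follow from the expansion of $\psi(z)^n$. ∎

**Proposition 4.2.** *If $n'\ge3$, then $A_{n-1}$ does not attain Salmon's bound.*

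*Proof.* Suppose that there is a sequence of normal surfaces $S=V(F)$, of degrees $d\to\infty$, with $d^3/n+o(d^3)$ points of type $A_{n-1}$. By *almost all points* we mean all but $o(d^3)$ of these.

We use general coordinates and the affine chart $X_0=1$. A rational function, depending on $d$, is called *small* if it is a quotient of polynomials of degree $o(d)$. By Bézout's theorem, applied with a general polar, a non-zero polynomial of degree $o(d)$ vanishes at only $o(d^3)$ singular points of $S$. So small functions are regular at almost all points.

*Step 1: Division.* We claim the following. If a polynomial $G$ of degree at most $d+o(d)$ lies in $J_s$ at almost all points $s$, then $G=w_1F_1+w_2F_2$ on $S$, with small $w_1,w_2$.

The complete intersection $Z=V(F,F_1,F_2)$ has length $d(d-1)^2$. At each point of type $A_{n-1}$, the general partials $F_1,F_2$ generate $J_s$, and $Z$ has length $n$. Let $Z'$ be the union of the connected components of $Z$ on which the homogenization of $G$ is non-zero. Then $Z'$ has length $o(d^3)$.

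By counting dimensions, some non-zero form $c$ of degree $o(d)$ vanishes on the scheme $Z'$. Then $cG$ vanishes on $Z$, so it lies in the saturated ideal $(F,F_1,F_2)$. The coefficients have degree $o(d)$, and dividing by $c$ proves the claim.

*Step 2: Integration up to order $r-1$.* Let $X=(X_1,X_2,X_3)$. For $2\le j\le r$, we construct
$$\gamma=X+tv_1+\dots+t^{j-1}v_{j-1}$$
such that each $v_i$ is a triple of small functions, the third entry of $v_1$ is $1$, and $F(\gamma)\equiv0 \bmod t^j$ in $k(S)[t]$.

For $j=2$, apply Step 1 to $G=F_3$ and take $v_1=(-w_1,-w_2,1)$.

Given $\gamma$ for some $j$, let $\omega$ be the coefficient of $t^j$ in $F(\gamma)$. By Taylor's formula, $\omega$ is a sum of boundedly many Hasse derivatives of $F$, multiplied by small functions. Hence $\omega=G/c$ with $\deg G\le d+o(d)$ and $\deg c=o(d)$.

At almost all points, $c$ is a unit and $X\mapsto\gamma$ defines a homomorphism $\psi$ as in Lemma 4.1. Here $F$ equals $f$ up to a unit, in suitable formal coordinates. If $j<r$, the lemma gives $G\in J_s$ at almost all points. By Step 1, $\omega=w_1F_1+w_2F_2$ with small $w_i$, and we continue with $v_j=(-w_1,-w_2,0)$.

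*Step 3: The obstruction.* For $j=r$, Lemma 4.1 shows that $F_1,F_2,G$ generate $(x,y,z^{n-r})$ at almost all points.

Let $m=\max\{\deg G,d-1\}=d+o(d)$. Homogenize $G$ to degree $m$, and multiply $F_1$ and $F_2$ by general forms of degree $m-d+1$. The resulting three forms have finitely many common zeros on $S$, and their ideals at the singular points are unchanged.

By Corollary 3.2 and Example 2.4, inequality (1.1) holds in the limit for
$$W=1-\frac1{n'^2},\qquad A=\frac{n'-1}{n'^2}\le\frac14 .$$
It reads $W\le1-\sqrt A+A$, which simplifies to $\sqrt{n'-1}\le1$. This contradicts $n'\ge3$. ∎

Subsections 4.1–4.3 cover all RDPs excluded by Theorem 1.2. This proves its "only if" part.

## 5. Equations of surfaces attaining Salmon's bound

We always have $e(\Gamma)\ge\tau$, and $e(A_{n-1})=n$. So it suffices to reach density $1/n$ for the points in Theorem 1.2(1), and density $1/\tau$ for those in Theorem 1.2(2).

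### 5.1. The points $A_{q-1}$, $E_6^0$ and $E_8^0$

After renaming variables, these points have the form $g(x,y)+z^q$ shown in Table 3.

| $\Gamma$ | $p$ | $g$ | $q$ | $(\nu_1,\nu_2)$ | $\tau=\nu_1\nu_2q$ |
|---|---|---|---|---|---|
| $A_{q-1}$ | any | $xy$ | $q\geq p$ | $(1,1)$ | $q$ |
| $E_6^0$ | $3$ | $x^2+y^4$ | $3$ | $(1,3)$ | $9$ |
| $E_8^0$ | $3$ | $x^2+y^5$ | $3$ | $(1,4)$ | $12$ |
| $E_8^0$ | $5$ | $x^2+y^3$ | $5$ | $(1,2)$ | $10$ |

*Table 3. RDPs of the form $g(x,y)+z^q$.*

Let $d-1$ be divisible by $12q^2$, and put
$$m_1=(d-1)/\nu_1,\qquad m_2=(d-1)/\nu_2,\qquad m_3=(d-1)/q .$$
Pull back $g+z^q$ along the étale map
$$(x,y,z)\mapsto\big(x^{m_1}-x,\ \ y^{m_2}-y,\ \ z^{m_3}-z-g(x^{m_1/q},y^{m_2/q})\big).$$
The result is
$$F=g(x^{m_1}-x,\ y^{m_2}-y)-g(x^{m_1},y^{m_2})+(z^{m_3}-z)^q .$$
The affine surface $V(F)$ has exactly $m_1m_2m_3=(d-1)^3/\tau$ singular points, all of type $\Gamma$.

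The polynomial $F$ has degree $d$. Its leading form is $-xy(x^{d-2}+y^{d-2})$ in the first row, and $-(\nu_1+1)x^d-(\nu_2+1)y^d$ in the others. These forms are squarefree, so the projective closure is normal.

### 5.2. Weighted equations

The remaining examples use the classical device of pulling back along a finite map.

**Lemma 5.1.** *Let $\Psi(t,x,y,w)$ be weighted homogeneous of degree $d$, with positive integer weights $(1,w_1,w_2,w_3)$. Suppose that the singular locus of $V(\Psi)\subset\mathbb A^4$ has dimension at most $1$, and that the slice $t=1$ has $N$ points of type $\Gamma$. Then $N_\Gamma(d)\ge w_1w_2w_3N$.*

*Proof.* Substitute general forms $H_0,\dots,H_3$ of degrees $1,w_1,w_2,w_3$ into $\Psi$. On an affine chart of $\mathbb P^3$, such forms can have arbitrary $1$-jets at any given point. The pulled-back equation is singular at that point in two cases:

- The value lies in the singular locus of $V(\Psi)$. This has codimension at least $3$.
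- The value is a smooth point of $V(\Psi)$, and $d\Psi$ kills the differential. This has codimension $4$.

So a general choice gives a surface with finitely many singular points, which is normal.

For each point $(1,c_1,c_2,c_3)$ of type $\Gamma$, the general forms $H_i-c_iH_0^{w_i}$ meet transversally in $w_1w_2w_3$ points with $H_0\ne0$. These points are again of type $\Gamma$. ∎

From now on, $p$ is odd and $r\to\infty$ runs through the powers of $p$. The polynomial
$$T(s)=s\,(s^{(r-1)/2}-1)^2=s^r-2s^{(r+1)/2}+s$$
has derivative $1-s^{(r-1)/2}$. So its critical points are exactly its $(r-1)/2$ double roots.

Let $g\in\mathbb F_r[x,y]$ define a curve that is singular only at the origin, and let $c\in k$. Consider
$$\Phi=T\big(w-g(x,y)\big)+g\big(x^r-x-cy^3,\ y^r-y\big). \tag{5.1}$$
In the coordinates $(x,y,w-g)$, the variables are separated, as in [Ch], and the second summand is an étale pull-back of $g$. This gives:

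**Observation 5.2.** *The affine surface $V(\Phi)$ has exactly $r^2(r-1)/2$ singular points, all of type $z^2+g$.*

The two summands of (5.1) contain $-g^r$ and $g^r$. These terms cancel, which keeps the degree small.

### 5.3. The points $A_{2q-1}$

Take $g=xy$ and $c=0$. The homogenization of (5.1) is
$$\Phi=tw^r+t^rw-x^ry-xy^r-2(tw-xy)^{(r+1)/2}.$$
This is an analogue in four variables of the equation of the Ballico–Hefez curve in [HS]. At a singular point $v$, the vanishing of the partial derivatives says that $v^r=(tw-xy)^{(r-1)/2}v$, coordinatewise. So all singular points in $\mathbb P^3$ are $\mathbb F_r$-rational, and the surface is normal. It has degree $r+1$ and at least $r^2(r-1)/2$ nodes. This settles $q=1$.

For $q>1$, pass to general coordinates $X_0,\dots,X_3$. Then $\Phi=\Phi_2=\Phi_3=0$ is finite in $\mathbb P^3$, and the nodes lie in the chart $X_0=1$. Moreover, the plane $X_1=\beta$ through a node is not tangent to its tangent cone. So the local equation there is $uv+(X_1-\beta)^2\cdot\text{unit}$.

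Now put
$$\Psi=\Phi(X_0^q,X_1^q,X_2,X_3),$$
with weights $(1,1,q,q)$. Its singular locus in $\mathbb A^4$ has dimension $1$, and each node becomes a point of type $A_{2q-1}$. By Lemma 5.1, there are at least $q^2r^2(r-1)/2$ such points on a normal surface of degree $q(r+1)$. The density tends to $1/(2q)$.

### 5.4. The point $E_7^0$ in characteristic $3$

Take $g=x^3+xy^3$ and $c\notin\mathbb F_r$, and give $(x,y,w)$ the weights $(2,1,3)$. Write $Y=y^3$ and $\xi=x+cY$. Then
$$\Phi=w^r+(w-g)^{(r+1)/2}+(w-g)-\xi^3-x^rY-\xi Y^r+\xi Y .$$
This has weighted degree $3r+3$. Its parts of degrees $3r+3$ and $3r+2$ are
$$(-x^3)^{(r+1)/2}-cY^{r+1}\qquad\text{and}\qquad xY\big((-x^3)^{(r-1)/2}-Y^{r-1}\big).$$
At a common zero with $xY\ne0$, the number $u=-x^3/Y^2$ would satisfy $u^{(r-1)/2}=1$ and $u=c$. This is impossible, since $c\notin\mathbb F_r$. So the two parts vanish together only if $x=y=0$.

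Homogenize with a variable $t$ of weight $1$. On $t=0$, these two parts are the restrictions of the equation and of its $t$-derivative. Together with Observation 5.2, this shows that Lemma 5.1 applies. We obtain $3r^2(r-1)$ points of type $E_7^0$ in degree $3r+3$, and the density tends to $1/9=1/\tau$.

This completes the proof of Theorem 1.2. ∎

### 5.5. Cusps in characteristic at least $5$

Take $c=0$ and $g=\varepsilon x^2+y^3$, where $-\varepsilon$ is a non-square in $\mathbb F_r$. With weights $(2,1,2)$, the polynomial (5.1) has degree $2r+2$. Its leading part is $-4\varepsilon x^{r+1}$, and its part of degree $2r+1$ is congruent to $-3y^{2r+1}$ modulo $x$.

As in Subsection 5.4, Lemma 5.1 applies. It gives $2r^2(r-1)$ cusps in degree $2r+2$. Hence $\delta_p(A_2)\ge1/4$, which completes the proof of Corollary 1.4. ∎
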